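\documentclass[11pt]{article}
\usepackage[margin=.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sd}{\mathrm{sd}}
\allowdisplaybreaks

\title{Bootstrap inference for estimators based on machine learning\\ beyond the $n^{-1/4}$ rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tang and Westling (2024) proved consistency of the bootstrap for asymptotically linear estimators based on machine learning. They assume that the nuisance fitted to the bootstrap sample lies in a Donsker class, is consistent, and has a negligible remainder. We show that, for the empirical bootstrap, all three assumptions can be dropped if the learner is refitted to the distinct resampled observations. We then remove asymptotic linearity itself. For one-step estimators whose nuisance is a bagged version of a base learner of unspecified form, and under a stability condition, the percentile interval is valid when the stochastic error of the nuisance is $o(n^{-1/8})$, in place of the usual $o(n^{-1/4})$. With $J$ successive resampling steps, $o(n^{-1/(4J+4)})$ suffices, and this exponent is sharp. Only the bias of the learner must meet the usual rate, and no cross-fitting is used. The results apply to honest random forests with arbitrary splitting rules. For the G-computed mean, they give efficient bootstrap intervals at every level of H\"older smoothness above the minimax threshold for root-$n$ estimation.
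\end{abstract}

\section{Introduction}

Many parameters in causal inference and missing data problems are smooth functionals of regression functions, and these regressions are now routinely fitted by machine learning. The usual route to a confidence interval is to show that a debiased estimator is asymptotically linear. In general this calls for nuisance estimators that converge faster than $n^{-1/4}$, together with either a Donsker condition or cross-fitting \citep{CCD18}. The bootstrap is an appealing alternative to the Wald interval, in part because it can sometimes correct a bias that the Wald interval ignores.

\citet{TW24} developed a general theory of the bootstrap in this setting. Their main theorem gives conditional asymptotic linearity under three conditions on the nuisance fitted to the bootstrap sample. These conditions concern the behavior of the learner on resampled data, so they must be checked separately from those for the original estimator, and they belong to the regime in which the Wald interval is also valid. The same authors showed that the percentile interval can remain valid outside this regime. They verified this for kernel estimators of the average density value, and left other learners and parameters open. More recently, \citet{LH26} removed the Donsker condition for cross-fitted estimators whose nuisance is held fixed during resampling, and \citet{LEV26} justified a grouped jackknife for general estimators. Both papers work under asymptotic linearity.

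Resampling results that go beyond asymptotic linearity have relied on the form of the first step. \citet{CJ18,CJ22} and \citet{CY19} treated kernel estimators, \citet{CJM19} treated least squares with $O(n^{1/2})$ covariates, and \citet{LSM24} showed that the jackknife corrects $Z$-estimators of dimension up to about $n^{2/3}$. For general learners, \citet{CSA22} replaced cross-fitting by a stability condition, which covers bagging with bags of size $o(n^{1/2})$. The estimator of \citet{GYC26} for black-box learners has an error that contains the square of the stochastic error, which must therefore still be $o(n^{-1/4})$. Slower rates can be handled by specially designed estimators, namely higher-order influence functions \citep{RLT08,LMN17,ZLZ26} and double cross-fitting of linear smoothers \citep{NR18,MBK24}.

This article makes four contributions. (1)~We obtain the conclusion of the main theorem of \citet{TW24}, for the empirical bootstrap, from conditions on the original estimator alone and with no Donsker condition (Theorem~\ref{thm:linear}). (2)~For bagged learners with bags of size $s$, we show that the percentile interval corrects the bias automatically when $s=o(n^{3/4})$, and that $J$ successive resampling steps do so when $s=o(n^{1-1/(2J+2)})$ (Theorem~\ref{thm:main}, our main result). (3)~We prove a finite-sample expansion behind this theorem and show that the exponents cannot be improved. (4)~We verify the conditions for honest forests, and for piecewise polynomials under minimal smoothness. To our knowledge, Theorem~\ref{thm:main} is the first result in which the bootstrap gives valid root-$n$ intervals below the $n^{-1/4}$ rate for learners of unspecified form.

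Several ingredients are borrowed. The fact that a subsample without ties is itself an IID sample underlies the delete-$d$ jackknife \citep{Wu90} and the work of \citet{LEV26}. Bias reduction by iterating the bootstrap is classical \citep{HM88}, and has been analyzed for smooth functionals by \citet{JH20} and \citet{KZ21}. The damping of high-order Hoeffding components by bagging is central to the theory of forests \citep{WA18,SYW26}. Our Lemma~\ref{lem:product} is an inequality of the type studied by \citet{Fin92}. The new step is to show that, whatever the base learner, the bias of the estimator is to any order a polynomial in the empirical moments of the resampling weights.

Section~\ref{sec:frame} describes the estimators and resampling schemes, and Section~\ref{sec:general} states the general results. Section~\ref{sec:rem} gives the expansion and the sharpness result. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:con} discusses limitations. All proofs are in the Supplementary Material.

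\section{Estimation and bootstrap framework}\label{sec:frame}

\subsection{Statistical setup}

The data $X_1,\dots,X_n$ are IID with distribution $P_0$ on $\mathcal X$, and $Pg:=\int g\dd P$. For a weight vector $w\in[0,\infty)^n$ with $\sum_i w_i=n$, we put
\[
\Pn^w:=\frac1n\sum_{i=1}^n w_i\delta_{X_i},\qquad \kappa_a(w):=\frac1n\sum_{i=1}^n w_i^a .
\]
Unit weights give the empirical distribution $\Pn$. The empirical bootstrap uses $\Pn^*:=\Pn^W$, where $W$ is independent of the data and multinomial with $n$ trials and equal probabilities.

All maps are assumed measurable, and we disregard Monte Carlo error. The symbols $o_P$ and $O_P$ refer to the joint law of the data and the weights. By Markov's inequality, a sequence is $o_P(1)$ exactly when it tends to zero conditionally on the data, in probability. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_q$ for the $L_q$ norm of a random variable, $(s)_k:=s(s-1)\cdots(s-k+1)$, and $z_u$ for the $u$th standard normal quantile.

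\citet{TW24} consider estimators $\psi_n=T(\eta_n,\Pn)$ of $\psi_0=T(\eta_0,P_0)$, where $\eta_n$ estimates a nuisance $\eta_0$ and $\phi_n$ estimates an influence function $\phi_0$. They obtain asymptotic linearity from three conditions: (A1)~$\phi_0$ and, with probability tending to one, $\phi_n$ lie in a fixed Donsker class; (A2)~$\|\phi_n-\phi_0\|_{L_2(P_0)}=o_P(1)$; and (A3)~$\psi_n-\psi_0-(\Pn-P_0)\phi_n=o_P(n^{-1/2})$. Their bootstrap estimator is $\psi_n^*=T(\eta_n^*,\Pn^*)$, where $\eta_n^*$ may be constructed in any way. Their main theorem assumes bootstrap analogues (B1)--(B3) of these conditions. For the empirical bootstrap, it concludes that
\begin{equation}\label{eq:cal}
\psi_n^*=\psi_n+(\Pn^*-\Pn)\phi_0+o_P(n^{-1/2}).
\end{equation}

If $P_0$ has no atoms, then samples with ties form a null set. No assumption on the original estimator can therefore control a learner that is trained on tied data. In both constructions below, the learner only ever sees distinct observations.

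\subsection{Bagged estimator framework}\label{sec:bag}

Let $Z$ be a function of $X$, and write $z$ for the corresponding function of $x$. The nuisance is an $\R^r$-valued function of $z$. Given a score $f:\mathcal X\times\R^r\to\R$, we set
\[
T(\eta,P):=\int f(x,\eta(z))\dd P(x),\qquad \phi_0(x):=f(x,\eta_0(z))-\psi_0,\qquad \sigma_0^2:=P_0\phi_0^2 .
\]
One-step estimators of treatment-specific means and of expected conditional covariances have this form.

A \emph{base learner} is a function $H(x_1,\dots,x_s;z)\in\R^r$ that is symmetric in its $s$ training points. Both $s$ and $H$ may depend on $n$, and a randomized learner is averaged over its random seed. For a \emph{bag} $S\subseteq\{1,\dots,n\}$ of size $s$, let $H_S(z)$ be the prediction at $z$ from $(X_i)_{i\in S}$. We define
\[
\eta_n:=\binom ns^{-1}\sum_{|S|=s}H_S,\qquad \bar\eta(z):=E\,H_S(z),\qquad p:=\frac sn .
\]
The estimator $\psi_n=T(\eta_n,\Pn)$ uses the same data for training and evaluation. For bounded $H$, the stochastic error $\eta_n(z)-\bar\eta(z)$ is $O_P(p^{1/2})$, and this order is attained in general.

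\subsection{Bootstrap framework}\label{sec:boot}

To refit the ensemble with weights $w$, we put $L_w:=\max_i w_i$ and draw a bag in two steps. First, each index $i$ is kept independently with probability $w_i/L_w$, and this is repeated until at least $n/(2L_w)$ indices are kept. Second, $s$ of the kept indices are drawn uniformly without replacement. With $Q_w$ denoting the law of the bag, we define
\[
\eta_w:=\sum_S Q_w(S)H_S,\qquad \psi_n(w):=T(\eta_w,\Pn^w).
\]
If $n/(2L_w)<s$, we set $\eta_w:=\eta_n$; this will have vanishing probability. An observation thus enters a bag with probability nearly proportional to its weight, but never twice. Unit weights return $\eta_n$ and $\psi_n$, and $\psi_n(W)$ is a bootstrap estimator in the sense of \citet{TW24}.

We also resample the resample. Let $W^{(0)}:=(1,\dots,1)$ and, given the earlier weights, let $W^{(j)}$ be multinomial with $n$ trials and probabilities $W^{(j-1)}/n$. Write $\Pn^{(j)}:=\Pn^{W^{(j)}}$ and $\psi_n^{(j)}:=\psi_n(W^{(j)})$. For $J\ge1$, put
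\[
\Theta_J:=\sum_{j=0}^J(-1)^j\binom{J+1}{j+1}\psi_n^{(j)},\qquad c_J:=\left\{\binom{2J}{J}-1\right\}^{1/2}.
\]
Let $q_u$ be the $u$th quantile of $\Theta_J$ given the data. Our point estimator and interval are
\begin{equation}\label{eq:ci}
\tilde\psi_n:=q_{1/2},\qquad
\mathcal I_J:=\left[\tilde\psi_n+\frac{q_{\alpha/2}-\tilde\psi_n}{c_J},\ \tilde\psi_n+\frac{q_{1-\alpha/2}-\tilde\psi_n}{c_J}\right].
\end{equation}
Each draw of $\Theta_J$ takes $J$ refits, so no nested simulation is needed. For $J=1$ we have $\Theta_1=2\psi_n-\psi_n^{(1)}$ and $c_1=1$. Hence $\mathcal I_1$ is the percentile interval in the terminology of \citet{TW24}, also known as the basic bootstrap interval.

\section{General results}\label{sec:general}

\subsection{Conditional asymptotic linearity without bootstrap conditions}

Our first result does not involve bagging. Consider any algorithm that, from $X_1,\dots,X_m$, returns an estimate $\psi_m$ and estimates $\phi_{m,1},\dots,\phi_{m,m}$ of the influence function at these observations. We use two conditions.
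\begin{description}[leftmargin=1.9cm,labelindent=.7cm,style=multiline]
\item[(C1)] $\psi_m=\psi_0+\mathbb P_m\phi_0+o_P(m^{-1/2})$, where $P_0\phi_0=0$ and $\sigma_0^2:=P_0\phi_0^2<\infty$.
\item[(C2)] The empirical variance of $\phi_{m,i}-\phi_0(X_i)$, $i=1,\dots,m$, is $o_P(1)$.
\end{description}
Let $D:=\{i:W_i>0\}$. We run the algorithm on $(X_i)_{i\in D}$, including any tuning or cross-fitting, and call the output $\psi_D$ and $(\phi_{D,i})_{i\in D}$. We then define
\begin{equation}\label{eq:distinct}
\psi_n^*:=\psi_D+\frac1n\sum_{i\in D}\left(W_i-\frac n{|D|}\right)\phi_{D,i}.
\end{equation}
For a one-step estimator this is exactly $T(\eta_n^*,\Pn^*)$, with $\eta_n^*$ trained on the distinct resampled observations. For other constructions, it is the recomputed estimator plus a linear correction for the multiplicities.

\begin{thm}\label{thm:linear}
Under (C1) and (C2), the estimator \eqref{eq:distinct} satisfies \eqref{eq:cal}, and the conditional law of $n^{1/2}(\psi_n^*-\psi_n)$ converges weakly in probability to $N(0,\sigma_0^2)$. Conditions (A1)--(A3) imply (C1) and (C2) with $\phi_{m,i}=\phi_m(X_i)$.
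\end{thm}

With this refit, none of (B1)--(B3) has to be checked. For cross-fitted estimators with a fixed number of folds, (C2) follows from $L_2(P_0)$ consistency of the out-of-fold influence function estimates. The theorem then justifies refitting the learner, which \citet{LH26} do not consider.

\subsection{Validity of the bootstrap without asymptotic linearity}

We now return to the bagged estimator. Let $\beta_n:=\sup_z|\bar\eta(z)-\eta_0(z)|$ be the bias of the base learner. Let $X_1'$ be an independent copy of $X_1$, and put $h_1(x;z):=E\,H(x,X_2,\dots,X_s;z)-\bar\eta(z)$. We measure the influence of one training point by
\begin{align*}
\gamma_n&:=\left\|\sum_{i=2}^{2s}\big|H(X_1,X_2,\dots,X_s;Z_i)-H(X_1',X_2,\dots,X_s;Z_i)\big|\right\|_2,\\
\bar\gamma_n&:=s\left\|\int|h_1(X_1;z)|\dd P_0(x)\right\|_2,
\qquad\qquad \lambda_n:=\min\{\gamma_n,\ \bar\gamma_n+n^{1/2}p\}.
\end{align*}
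Here $\gamma_n$ is the total change in the predictions at the other training points and at $s$ fresh points when one training point is replaced. The coefficient $\bar\gamma_n$ is a version of it in which the other training points are first averaged out. For a fixed integer $J$, our conditions are as follows.
\begin{description}[leftmargin=1.9cm,labelindent=.7cm,style=multiline]
\item[(D1)] The map $u\mapsto f(x,u)$ is $2J+3$ times continuously differentiable. The functions $H$, $\eta_0$, $f$ and these derivatives are bounded by a constant $M$. Also $E[\nabla_uf(X,\eta_0(Z))\mid Z]=0$ and $\sigma_0^2>0$.
\item[(D2)] $\delta_n:=T(\bar\eta,P_0)-\psi_0=o(n^{-1/2})$.
\item[(D3)] $p^{J+1}=o(n^{-1/2})$.
\item[(D4)] $(1+\lambda_n)(\beta_n+p^{1/2})\log^3n\to0$.
\end{description}

\begin{thm}\label{thm:main}
Let $J\ge1$ and suppose (D1)--(D4) hold. There is a nonrandom polynomial $B_n$ of degree at most $J$, with coefficients $O(p)$ and $B_n(-1)=0$, such that
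\begin{equation}\label{eq:chain}
\psi_n^{(j)}=\psi_0+\Pn^{(j)}\phi_0+B_n(j)+o_P(n^{-1/2}),\qquad j=0,\dots,J.
\end{equation}
Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\tilde\psi_n=\psi_0+\Pn\phi_0+o_P(n^{-1/2})$;
\item $P(\psi_0\in\mathcal I_J)\to1-\alpha$, and the length of $\mathcal I_J$ is $2z_{1-\alpha/2}\sigma_0n^{-1/2}+o_P(n^{-1/2})$;
\item if $J=1$, then $\sup_t\big|P(\psi_n^{(1)}-\psi_n\le t\mid X_1,\dots,X_n)-P(\psi_n-\psi_0\le t)\big|=o_P(1)$.
\end{enumerate}
\end{thm}

The bias $B_n(0)$ of $\psi_n$ can be of order $p$, and hence much larger than $n^{-1/2}$. In that case (A1)--(A3) cannot all hold, and neither Theorem~\ref{thm:linear} nor the results of \citet{LH26} and \citet{LEV26} apply. The intervals \eqref{eq:ci} nevertheless have the length that the Wald interval would have if the nuisance were known. Every condition concerns the base learner on IID data from $P_0$.

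We now discuss the conditions. The conditional mean restriction in (D1) is Neyman orthogonality. Since $f$ may be multiplied by a smooth cutoff, it need only be bounded and smooth near the convex hull of the ranges of $H$ and $\eta_0$. Condition (D2) is the usual second-order remainder condition, but it is evaluated at the \emph{mean} of the learner. It holds if $\beta_n=o(n^{-1/4})$, and for doubly robust scores it involves only a product of two biases. Condition (D3) allows a stochastic error of order $p^{1/2}=o(n^{-1/(4J+4)})$. This is $o(n^{-1/8})$ for the percentile interval, and any polynomial rate is covered by some $J$.

Condition (D4) is a stability requirement. If $H$ acts separately on the cells of a partition that is chosen independently of the bag and has cell probabilities at most $K/s$, then $\gamma_n\lesssim1+K$. If replacing one point changes every prediction by at most $K/s$, then $\gamma_n\le2K$. Every bounded learner has $\bar\gamma_n\lesssim s^{1/2}$, because $E|h_1(X_1;z)|^2\le M^2/s$. Hence (D4) is automatic when $s\le n^{1/2-\epsilon}$ and $\beta_n=O(n^{-1/4})$. In that range $B_n$ is negligible, and \eqref{eq:chain} reduces to \eqref{eq:cal}.

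\section{Remainder calculations for bagged estimators}\label{sec:rem}

\subsection{Expansion for fixed weights}

Theorem~\ref{thm:main} rests on a bound that holds for each nonrandom weight vector in
\[
\mathcal W_n:=\Big\{w\in[0,\infty)^n:\ \textstyle\sum_iw_i=n,\ \max_iw_i\le\log n,\ \kappa_{2J+3}(w)\le C_0\Big\}.
\]
We say that a monomial $\kappa_{a_1}\cdots\kappa_{a_t}$ has \emph{order} $\sum_l(a_l-1)$.

\begin{prop}\label{prop:exp}
Fix $J\ge0$, $\epsilon>0$ and $C_0\ge1$. Suppose that (D1) holds and $p\le n^{-\epsilon}$. For $e=1,\dots,J$, there is a linear combination $b_{n,e}$ of monomials of order $e$ in $\kappa_2,\dots,\kappa_{e+1}$, with coefficients bounded by $C$ and not depending on $w$, such that for all $n\ge C$ and $w\in\mathcal W_n$,
\[
\Big\|\psi_n(w)-\psi_0-\Pn^w\phi_0-\sum_{e=1}^Jp^e\,b_{n,e}(\kappa(w))\Big\|_2
\le C\left\{|\delta_n|+p^{J+1}+\frac{(1+\lambda_n)(\beta_n+p^{1/2})\log^3n}{n^{1/2}}\right\}.
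\]
The constant $C$ depends only on $J$, $r$, $M$, $\epsilon$ and $C_0$.
\end{prop}

The leading term is a multiple of $p\,\kappa_2(w)$. It contains both the variance of the ensemble and the effect of each observation on its own prediction. Since $\kappa_2$ is $1$ for the data and about $2$ for a bootstrap sample, the bootstrap adds exactly one more copy of this term, which is the correction made by the percentile interval.

\subsection{Sharpness of the rate condition}

The next result shows that (D3) cannot be weakened. It also shows that the bias in Theorem~\ref{thm:main} does occur.

\begin{prop}\label{prop:sharp}
Let $X=(Y,Z)$, where $Z$ is uniform on $[0,1]$ and $Y$ is an independent random sign. Fix $J\ge0$, and let $\eta_0=0$ and $f(x,u)=y+u^{2J+2}$. Divide $[0,1]$ into $s$ equal cells, and let $H$ be the mean of $Y$ over the training points in the cell of $z$, or $0$ if there are none. Then (D1) holds after a cutoff, $\beta_n=\delta_n=0$, and $\gamma_n=O(1)$. Suppose that $n^{1/2}p^{J+1}\to\tau\in(0,\infty]$ and $p^{J+2}=o(n^{-1/2})$. If $J\ge1$, then $\limsup_nP(\psi_0\in\mathcal I_J)<1-\alpha$. If $J=0$ and $\tau=\infty$, then $n^{1/2}(\psi_n-\psi_0)\to\infty$ in probability.
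\end{prop}

In the last case the Wald interval has limiting coverage zero, whereas $\mathcal I_1$ is valid by Theorem~\ref{thm:main}.

\section{Applications of the general theory}\label{sec:app}

Let $X=(Y,A,Z)$ with $|Y|\le1$ and $A\in\{0,1\}$. Put $\mu_0(z):=E(Y\mid A=1,Z=z)$ and $g_0(z):=P(A=1\mid Z=z)$, and assume $g_0\ge c$ for a known $c>0$. The target is the G-computed mean $\psi_0=E\mu_0(Z)$, and $\eta_0=(\mu_0,g_0)$. We use the augmented inverse probability weighted score
\[
f(x,u)=u_1+a(y-u_1)\chi(u_2),
\]
where $\chi$ is a smooth function with compact support and $\chi(t)=1/t$ on $[c/2,2]$. Then $\phi_0$ is the efficient influence function, and we assume $\sigma_0^2>0$. Condition (D1) holds, after a cutoff, for every $J$ and every bounded base learner. Writing $\bar\eta=(\bar\mu,\bar g)$, we have
\begin{equation}\label{eq:dr}
|\delta_n|=\big|E\big[(\bar\mu-\mu_0)\{1-g_0\chi(\bar g)\}\big]\big|\lesssim\|\bar\mu-\mu_0\|_\infty\|\bar g-g_0\|_\infty .
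\end{equation}

\subsection{Piecewise polynomials under minimal smoothness}

Suppose that $Z$ has a density on $[0,1]^d$ that is bounded away from zero and infinity, and that $\mu_0$ and $g_0$ are H\"older with exponents $\tau_\mu,\tau_g>0$. The base learner divides $[0,1]^d$ into $k:=\lfloor(s/\log^2n)^{1/d}\rfloor^d$ equal cubes. In each cube it fits polynomials of a fixed degree at least $\max(\tau_\mu,\tau_g)$ by least squares, to $Y$ among units with $A=1$ and to $A$ among all units. It returns $0$ if the design is singular, and clips its predictions to $[-2,2]$.

\begin{prop}\label{prop:holder}
Let $J\ge1$ and $(\tau_\mu+\tau_g)/d>(J+1)/(2J+1)$. Then (D1)--(D4) hold for $s=\lfloor n^b\rfloor$ and any $b$ in the nonempty range
\[
\frac{d}{2(\tau_\mu+\tau_g)}<b<\frac{2J+1}{2J+2}.
\]
In particular, whenever $\tau_\mu+\tau_g>d/2$, there is a $J$ for which $\tilde\psi_n$ is efficient and $\mathcal I_J$ is asymptotically valid.
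\end{prop}

For a common exponent $\tau$, the $n^{-1/4}$ rate requires $\tau>d/2$. The percentile interval is valid for $\tau>d/3$, and $\mathcal I_J$ covers any $\tau>d/4$ once $J$ is large enough. No smoothness of the density of $Z$ is needed. Root-$n$ estimation is impossible in the minimax sense when $\tau_\mu+\tau_g<d/2$ \citep{RTL09}. This threshold was already attained with higher-order influence functions \citep{LMN17}. What is new is that resampling the ordinary one-step estimator attains it.

\subsection{Honest random forests}

An honest tree \citep{WA18} splits its bag at random into two halves. It uses the first half to build a finite partition of the covariate space, by any measurable and possibly randomized rule. It predicts $\mu_0(z)$ by the mean of $Y$ over the second-half units with $A=1$ in the leaf of $z$. It predicts $g_0(z)$ by the mean of $A$ over all second-half units in the leaf of $z$, possibly in a different partition. An empty mean is set to $0$. Let $H$ be the average of the tree over its randomness.

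Let $\mu^\circ$ and $g^\circ$ be the predictions of the tree when the responses in these leaf means are replaced by $\mu_0(Z_i)$ and $g_0(Z_i)$. The approximation error $e_n$ of the tree is defined by
\[
e_n^2:=\sup_zE\big[\{\mu^\circ(z)-\mu_0(z)\}^2+\{g^\circ(z)-g_0(z)\}^2\big].
\]

\begin{prop}\label{prop:forest}
If $e_n=o(n^{-1/4})$ and $2\le s\le n^{2/3-\epsilon}$ for some $\epsilon>0$, then (D1)--(D4) hold with $J=1$. Hence the percentile interval is asymptotically valid and has the efficient length.
\end{prop}

The splitting rule enters only through $e_n$, and it may be arbitrarily unstable. The admissible bag size grows from the $o(n^{1/2})$ of \citet{CSA22} to nearly $n^{2/3}$, which permits deeper trees with smaller approximation error.

\section{Conclusion}\label{sec:con}

When the learner is refitted only to distinct observations, the empirical bootstrap needs no assumptions beyond those on the original estimator. For bagged learners it achieves more than the Wald interval, since it removes the bias caused by the stochastic error of the nuisance to any fixed order.

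The results have limits. They do not cover the smooth bootstraps treated by \citet{TW24}, or refitting on tied data. Theorem~\ref{thm:main} requires a bounded, smooth, orthogonal score and a learner whose bias is small. For $s\gg n^{1/2}$, condition (D4) is a real restriction, and we have not verified it for neural networks or for trees that are not honest. Finally, $c_J$ grows quickly with $J$, so large values of $J$ may need very large samples. We have not studied finite-sample performance numerically.

\clearpage
\appendix
\begin{center}\Large\bfseries Supplementary Material\end{center}

\section{Proof of results in Section~\ref{sec:general}}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:linear}]
Let $m:=|D|$. Since $E\sum_iW_i^2\le2n$ and $m\ge n^2/\sum_iW_i^2$, we have $n/m=O_P(1)$. Given $W$, the observations $(X_i)_{i\in D}$ are IID from $P_0$. Therefore (C1) gives
\[
\psi_D=\psi_0+m^{-1}\sum_{i\in D}\phi_0(X_i)+o_P(n^{-1/2}).
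\]
Likewise, (C2) shows that the empirical variance $V$ of $e_i:=\phi_{D,i}-\phi_0(X_i)$, $i\in D$, is $o_P(1)$.

Given $D$ and the data, the $e_i$ are fixed, while the variables $v_i:=W_i-n/m$, $i\in D$, are exchangeable and sum to zero. Hence
\[
E\Big[\Big(\sum_{i\in D}v_ie_i\Big)^2\,\Big|\,D,X_1,\dots,X_n\Big]=\frac{m}{m-1}\,V\,E\Big[\sum_{i\in D}v_i^2\,\Big|\,D\Big]=o_P(n),
\]
where we used $\sum_{i\in D}v_i^2\le\sum_iW_i^2$. We may thus replace $\phi_{D,i}$ by $\phi_0(X_i)$ in \eqref{eq:distinct}, which gives $\psi_n^*=\psi_0+\Pn^*\phi_0+o_P(n^{-1/2})$. Subtracting (C1) proves \eqref{eq:cal}. The weak convergence follows from the bootstrap central limit theorem for a mean with finite variance \citep[Theorem~23.4]{vdV98}.

Now assume (A1)--(A3), with Donsker class $\mathcal F$. \citet[Section~3.1]{TW24} proved (C1). The class $\{g-\phi_0-P_0(g-\phi_0):g\in\mathcal F\}$ is Donsker and centered, so its squares form a Glivenko--Cantelli class in probability \citep[Lemma~2.10.14]{vdVW96}. The empirical variance in (C2) is therefore at most $\|\phi_m-\phi_0\|_{L_2(P_0)}^2+o_P(1)=o_P(1)$.
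\end{proof}

\begin{lemma}\label{lem:weights}
For each integer $a\ge2$, there is a polynomial $\bar\kappa_a$ of degree at most $a-1$, with $\bar\kappa_a(-1)=0$, such that $\kappa_a(W^{(j)})=\bar\kappa_a(j)+O_P(n^{-1/2})$ for every fixed $j\ge0$. In particular, $\bar\kappa_2(j)=j+1$. Also $P(\max_iW_i^{(j)}>\log n)\to0$.
\end{lemma}

\begin{proof}
Given $W^{(j-1)}=w$, the variable $W_i^{(j)}$ is binomial with parameters $n$ and $w_i/n$. Hence $E\exp(tW_i^{(j)})\le E\exp\{(e^t-1)W_i^{(j-1)}\}$. By induction, every exponential moment of $W_i^{(j)}$ is bounded uniformly in $n$. Taking $t=2$ and a union bound proves the last claim.

Let $\Sigma_{ab}$ denote the Stirling numbers of the second kind. The binomial moment formula gives
\[
E[\kappa_a(W^{(j)})\mid W^{(j-1)}]=\sum_{b=1}^a\Sigma_{ab}\frac{(n)_b}{n^b}\kappa_b(W^{(j-1)}).
\]
Increasing functions of distinct multinomial counts are nonpositively correlated \citep{JP83}. The conditional variance of $\kappa_a(W^{(j)})$ thus has expectation at most $n^{-1}E(W_1^{(j)})^{2a}=O(n^{-1})$. It follows that
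\[
\kappa_a(W^{(j)})=\sum_{b=1}^a\Sigma_{ab}\kappa_b(W^{(j-1)})+O_P(n^{-1/2}).
\]
Since $\kappa_a(W^{(0)})=1=\Sigma_{a1}$, induction gives the claim with $\bar\kappa_a(j)=(\Sigma^{j+1})_{a1}$. The matrix $\Sigma-I$ is strictly lower triangular, so for $a\ge2$,
\[
\bar\kappa_a(j)=\sum_{k=1}^{a-1}\binom{j+1}{k}\big((\Sigma-I)^k\big)_{a1}.
\]
This polynomial in $j$ has the stated properties.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{thm:main}]
By (D3), $p\le n^{-1/(2J+2)}$ for large $n$. By Lemma~\ref{lem:weights}, for $C_0$ large enough, $W^{(0)},\dots,W^{(J)}$ all belong to $\mathcal W_n$ with probability tending to one. We apply Proposition~\ref{prop:exp} conditionally on the weights. Its right-hand side is $o(n^{-1/2})$ by (D2)--(D4). Put
\[
B_n(j):=\sum_{e=1}^Jp^e\,b_{n,e}(\bar\kappa(j)).
\]
Replacing $\kappa(W^{(j)})$ by $\bar\kappa(j)$ costs $O_P(pn^{-1/2})$, which proves \eqref{eq:chain}. A monomial of order $e\ge1$ in the $\bar\kappa_a(j)$ has degree at most $e$ in $j$ and vanishes at $j=-1$. Hence $B_n$ has the stated properties.

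The $(J+1)$th finite difference of $B_n$ is zero, so
\[
\sum_{j=0}^J(-1)^j\binom{J+1}{j+1}B_n(j)=B_n(-1)=0 .
\]
Also $\sum_{j=l}^J(-1)^j\binom{J+1}{j+1}=(-1)^l\binom Jl$ for $0\le l\le J$. With $G_l:=n^{1/2}(\Pn^{(l)}-\Pn^{(l-1)})\phi_0$, we obtain from \eqref{eq:chain} that
\begin{equation}\label{eq:theta}
n^{1/2}(\Theta_J-\psi_0-\Pn\phi_0)=\sum_{l=1}^J(-1)^l\binom JlG_l+o_P(1).
\end{equation}

Given the data and $W^{(1)},\dots,W^{(l-1)}$, the variable $G_l$ is a normalized sum of $n$ bounded, centered, IID variables. Their variance is $\Pn^{(l-1)}\phi_0^2-(\Pn^{(l-1)}\phi_0)^2=\sigma_0^2+o_P(1)$. The conditional characteristic function of $G_l$ therefore converges in probability to that of $N(0,\sigma_0^2)$. Conditioning successively for $l=J,\dots,1$ shows that, given the data, $G_1,\dots,G_J$ are asymptotically independent $N(0,\sigma_0^2)$ variables, in probability. Since $\sum_{l=1}^J\binom Jl^2=c_J^2$, the conditional law of \eqref{eq:theta} converges in probability to $N(0,c_J^2\sigma_0^2)$. This limit has a continuous and strictly increasing distribution function, so for $u\in(0,1)$,
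\[
q_u=\psi_0+\Pn\phi_0+n^{-1/2}\{c_J\sigma_0z_u+o_P(1)\}.
\]
Taking $u=1/2$ proves (i). The endpoints of $\mathcal I_J$ are $\psi_0+\Pn\phi_0\pm n^{-1/2}\sigma_0z_{1-\alpha/2}+o_P(n^{-1/2})$, and (ii) follows from the central limit theorem.

If $J=1$, then $B_n(j)=(j+1)B_n(0)$. Hence $n^{1/2}\{\psi_n^{(1)}-\psi_n-B_n(0)\}=G_1+o_P(1)$ and $n^{1/2}\{\psi_n-\psi_0-B_n(0)\}=n^{1/2}\Pn\phi_0+o_P(1)$. Both have the limit $N(0,\sigma_0^2)$, the first conditionally on the data, and (iii) follows from P\'olya's theorem.
\end{proof}

\section{Lemmas supporting the proof of Proposition~\ref{prop:exp}}

In this section and the next, the assumptions of Proposition~\ref{prop:exp} are in force and $w\in\mathcal W_n$ is fixed. We put $L:=\log n$ and $\rho:=2Lp$, and take $n$ so large that $2L\rho\le1$ and $\rho\le1/2$. Then $n/(2L_w)\ge s/\rho\ge2s$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $J,r,M,\epsilon,C_0$ and on the fixed integers named in each statement.

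For $I\subseteq\{1,\dots,n\}$, let $\pi_I:=Q_w(I\subseteq S)$, and write $\pi_i:=\pi_{\{i\}}$. Every bag has $s$ elements, so
\begin{equation}\label{eq:count}
\sum_{|I|=k}\pi_I=\binom sk,\qquad \sum_{|I|=k,\ i\notin I}\pi_{I\cup\{i\}}=\pi_i\binom{s-1}k .
\end{equation}

\begin{lemma}\label{lem:design}
For every $I$, $\pi_I\le\rho^{|I|}$. For fixed $k$ and $|I|=k$,
\[
\pi_I=(s)_k\,n^{-k}\Big(\prod_{i\in I}w_i\Big)\big\{1+O\big((L/n)^{1/2}\big)\big\}.
\]
\end{lemma}

\begin{proof}
If $N\ge s/\rho$ indices are kept and they include $I$, then $I\subseteq S$ with probability $(s)_k/(N)_k\le(s/N)^k\le\rho^k$. This proves the first claim.

For the second, let $N$ be the number of indices kept in a single trial. Let $N'$ equal $k$ plus the number kept outside $I$ in that trial, and put $\bar N:=n/L_w\ge n/L$. Then
\[
\pi_I=(s)_k\,n^{-k}\Big(\prod_{i\in I}w_i\Big)\,
\frac{E\big[1\{N'\ge\bar N/2\}\,\bar N^k/(N')_k\big]}{P(N\ge\bar N/2)} .
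\]
Both $N$ and $N'$ have mean $\bar N+O(1)$ and variance at most $\bar N$. Each is therefore below $\bar N/2$ with probability $O(1/\bar N)$. On $[\bar N/2,\infty)$, the function $t\mapsto\bar N^k/(t)_k$ is Lipschitz with constant $O(1/\bar N)$, and its value at $\bar N$ is $1+O(1/\bar N)$. The ratio is thus $1+O(\bar N^{-1/2})$.
\end{proof}

We use the Hoeffding decomposition of $H$ for each fixed $z$. Let $h_k(x_1,\dots,x_k;z)$ be the integral of $H(\cdot\,;z)$ against $(\delta_{x_1}-P_0)\times\dots\times(\delta_{x_k}-P_0)\times P_0^{s-k}$, and let $h_k:=0$ for $k>s$. Write $h_I(z):=h_{|I|}((X_j)_{j\in I};z)$. Each $h_k$ is symmetric and has mean zero in each training argument, and $H_S=\bar\eta+\sum_{\emptyset\ne I\subseteq S}h_I$. For $0\le a\le s$ and all $x_1,\dots,x_a,z$,
\begin{equation}\label{eq:bessel}
\sum_{k=0}^{s-a}\binom{s-a}kE\big|h_{a+k}(x_1,\dots,x_a,X_1,\dots,X_k;z)\big|^2\le4^aM^2 .
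\end{equation}
Indeed, by orthogonality, the left side is the second moment of the function obtained by integrating the first $a$ arguments of $H$ against $\delta_{x_1}-P_0,\dots,\delta_{x_a}-P_0$. That function is bounded by $2^aM$. We define
\[
\xi_i:=\eta_w(Z_i)-\bar\eta(Z_i)=\sum_{I\ne\emptyset}\pi_Ih_I(Z_i),\qquad
\xi_i^K:=\sum_{1\le|I|\le K}\pi_Ih_I(Z_i).
\]
Note that the sets $I$ in these sums may contain $i$.

\begin{lemma}\label{lem:xi}
For fixed $K\ge1$ and $q\ge1$, $\|\xi_i-\xi_i^K\|_2\lesssim\rho^{(K+1)/2}$ and $\|\xi_i\|_q\lesssim\rho^{1/2}$. With probability at least $1-n^{-10}$, $\max_i(|\xi_i|+|\xi_i^1|)\lesssim(\rho L)^{1/2}$.
\end{lemma}

\begin{proof}
Condition on $X_i$. The terms of $\xi_i-\xi_i^K$ with $i\notin I$ are mutually orthogonal. By Lemma~\ref{lem:design}, \eqref{eq:count} and \eqref{eq:bessel}, their sum has second moment at most $\sum_{k>K}\rho^k\binom skE|h_k|^2\lesssim\rho^{K+1}$. The terms with $i\in I$ are also mutually orthogonal. Their sum has second moment at most
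\[
\sum_{k\ge K}\rho^{k+1}\pi_i\binom{s-1}kE\big[|h_{k+1}(X_i,\cdot\,;Z_i)|^2\,\big|\,X_i\big]\lesssim\rho^{K+2}.
\]
This proves the first claim.

For the others, replace $X_i$ by an independent copy in its role as a training point, keeping the evaluation point $Z_i$. This changes $\xi_i$ and $\xi_i^1$ by $O(\pi_i)=O(\rho)$. After the replacement, and given $Z_i$, each coordinate of $\xi_i$ is a convex combination of centered $U$-statistics of order $s$, each based on $N\ge s/\rho$ observations. Such a statistic $U$ satisfies $Ee^{tU}\le\exp\{t^2M^2/(2\lfloor N/s\rfloor)\}\le\exp(t^2M^2\rho)$ \citep[Section~5]{Hoe63}. By Jensen's inequality, the convex combination satisfies the same bound. This gives the claims about $\xi_i$.

After the same replacement, $\xi_i^1$ is a sum of conditionally independent centered terms. They are bounded by $O(\rho)$, and their total variance is at most $\rho\,sE|h_1|^2\lesssim\rho$. Bernstein's inequality, a union bound and $\rho L\le1$ complete the proof.
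\end{proof}

\begin{lemma}\label{lem:product}
Let $\nu$ be a finite measure. Let $g_1,\dots,g_\ell$ be nonnegative functions, each of a subset of the variables $y_1,\dots,y_v$, such that every variable appears in at least two of them. Suppose that $\int g_l^2\dd\nu^U\le C^2$ for every $l$, every possibly empty subset $U$ of the variables of $g_l$, and all values of its other variables. Then $\int\prod_lg_l\dd\nu^v\le C^\ell$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. If $\ell=1$, there are no variables and $g_1\le C$. For $\ell>1$, let $U_l$ be the set of variables that appear in $g_l$ and $g_\ell$ and in no other function, for $l<\ell$. These sets are disjoint. Let $U$ be their union. By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\int\prod_{l\le\ell}g_l\dd\nu^U\le\Big(\int g_\ell^2\dd\nu^U\Big)^{1/2}\prod_{l<\ell}\tilde g_l\le C\prod_{l<\ell}\tilde g_l,
\qquad \tilde g_l:=\Big(\int g_l^2\dd\nu^{U_l}\Big)^{1/2}.
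\]
The functions $\tilde g_1,\dots,\tilde g_{\ell-1}$ satisfy the same integral bounds. Every variable outside $U$ appears in at least two of them, so the induction hypothesis applies.
\end{proof}

To compute moments of $\xi_i^K$, we group the terms of a product according to how their index sets overlap. Fix $\ell\ge1$ and $K\ge1$. A \emph{diagram} $\Gamma$ consists of a set $E_0\subseteq\{1,\dots,\ell\}$ and an integer $v_E\ge0$ for each $E\subseteq\{1,\dots,\ell\}$ with $|E|\ge2$, such that
\[
k_l:=1\{l\in E_0\}+\sum_{E\ni l}v_E\quad\text{satisfies}\quad1\le k_l\le\min(K,s)\quad\text{for every }l .
\]
The number of diagrams is bounded in terms of $\ell$ and $K$. We put
\[
v:=\sum_Ev_E,\qquad e(\Gamma):=\sum_lk_l-v=|E_0|+\sum_Ev_E(|E|-1).
\]
Then $e(\Gamma)\ge\max(1,v)$, and the monomial $\kappa^\Gamma:=\kappa_{|E_0|+1}\prod_E\kappa_{|E|}^{v_E}$ has order $e(\Gamma)$. Recall that $\kappa_1=1$.

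\begin{lemma}\label{lem:diagram}
For fixed $K$ and $q$, $\|\xi_i^K\|_q\lesssim1$. Moreover, let $1\le\ell\le2J+2$, let $c_1,\dots,c_\ell$ be coordinates in $\{1,\dots,r\}$, and let $F$ be a function on $\mathcal X$ bounded by $M$. There are numbers $C_\Gamma=O(1)$, not depending on $w$, such that
\[
\frac1n\sum_iw_iE\Big[F(X_i)\prod_{l=1}^\ell\xi_{i,c_l}^K\Big]=\sum_\Gamma C_\Gamma\,p^{e(\Gamma)}\kappa^\Gamma(w)+O\big(p(L/n)^{1/2}\big).
\]
\end{lemma}

\begin{proof}
For the moment, let $\ell$ be any fixed integer. Expanding the product gives
\[
E\Big[F(X_i)\prod_l\xi_{i,c_l}^K\Big]=\sum_{I_1,\dots,I_\ell}\Big(\prod_l\pi_{I_l}\Big)E\Big[F(X_i)\prod_lh_{I_l,c_l}(Z_i)\Big].
\]
A term vanishes if some $j\ne i$ belongs to exactly one of the sets $I_l$. Every other tuple with $\prod_l\pi_{I_l}>0$ determines a diagram: $E_0=\{l:i\in I_l\}$, and $v_E$ is the number of $j\ne i$ with $\{l:j\in I_l\}=E$. Then $|I_l|=k_l$. By symmetry, the expectation on the right depends only on the diagram, and we call it $m_\Gamma$.

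We claim that $|m_\Gamma|\lesssim s^{-v}$. Fix $X_i$ and regard $g_l:=|h_{I_l,c_l}(Z_i)|$ as a function of $(X_j)_{j\in I_l\setminus\{i\}}$. Integrate $g_l^2$ over $u$ of these variables with respect to $P_0$, holding its other $a=k_l-u$ training arguments fixed. By \eqref{eq:bessel}, the result is at most $4^aM^2/\binom{s-a}u\le4^aM^2(k_l/s)^u$. Lemma~\ref{lem:product} with $\nu=sP_0$ now proves the claim.

For a given $i$, at most $n^v$ tuples have diagram $\Gamma$. By Lemma~\ref{lem:design}, their total contribution is at most a constant times
\[
n^v\rho^{e(\Gamma)+v}s^{-v}=\rho^{e(\Gamma)}(2L)^v\le(2L\rho)^{e(\Gamma)}\le1 .
\]
Taking $F=1$, $\ell$ even and all $c_l$ equal proves the first assertion.

For the second, the tuples with diagram $\Gamma$ correspond to choices of disjoint sets $V_E\not\ni i$ of sizes $v_E$. For such a tuple, Lemma~\ref{lem:design} gives
\[
w_i\prod_l\pi_{I_l}=n^{-e(\Gamma)-v}\Big(\prod_l(s)_{k_l}\Big)\,w_i^{|E_0|+1}\prod_E\prod_{j\in V_E}w_j^{|E|}\ \big\{1+O\big((L/n)^{1/2}\big)\big\}.
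\]
Summing the product of weights over $i$ and the sets $V_E$ gives $n^{v+1}\{\kappa^\Gamma(w)+O(L^{C}/n)\}/\prod_Ev_E!$ for a constant $C$. The error accounts for the $O(n^v)$ index tuples with a repetition. Since $\ell\le2J+2$ and $w\in\mathcal W_n$, we have $\kappa^\Gamma(w)=O(1)$. The assertion thus holds with
\begin{equation}\label{eq:CG}
C_\Gamma:=\frac{m_\Gamma\prod_l(s)_{k_l}}{s^{e(\Gamma)}\prod_Ev_E!}.
\end{equation}
This is $O(1)$ because $\sum_lk_l=e(\Gamma)+v$ and $|m_\Gamma|\lesssim s^{-v}$. In bounding the error we used $e(\Gamma)\ge1$.
\end{proof}

\section{Proof of results in Section~\ref{sec:rem}}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:exp}]
Let $R:=\psi_n(w)-\psi_0-\Pn^w\phi_0$. We expand its mean and then bound its standard deviation.

\emph{Step 1: the mean.} We have $ER=n^{-1}\sum_iw_iEf(X_i,\bar\eta(Z_i)+\xi_i)-\psi_0$. Expand $f$ about $\bar\eta(Z_i)$ to order $2J+2$. The constant term, less $\psi_0$, is $\delta_n$. By Lemma~\ref{lem:xi}, the Taylor remainder contributes $O(\rho^{J+3/2})$.

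Each remaining term has the form $n^{-1}\sum_iw_iE[F(X_i)\prod_{l\le\ell}\xi_{i,c_l}]$, with $1\le\ell\le2J+2$ and $F(x)=\partial_{c_1}\cdots\partial_{c_\ell}f(x,\bar\eta(z))/\ell!$. We replace the factors one at a time by their truncations at $K=2J+2$. All fixed moments of $\xi_i$ and $\xi_i^K$ are bounded. The Cauchy--Schwarz inequality and Lemma~\ref{lem:xi} therefore bound the cost by $O(\rho^{J+3/2})$. Since $p\le n^{-\epsilon}$, we have $\rho^{J+3/2}\lesssim p^{J+1}$.

Now apply Lemma~\ref{lem:diagram}. Let $b_{n,e}$ be the sum of $C_\Gamma\kappa^\Gamma$ over all Taylor terms and all diagrams with $e(\Gamma)=e$. Diagrams with $e(\Gamma)>J$ contribute $O(p^{J+1})$. Hence
\begin{equation}\label{eq:mean}
ER=\delta_n+\sum_{e=1}^Jp^e\,b_{n,e}(\kappa(w))+O\big(p^{J+1}+p(L/n)^{1/2}\big).
\end{equation}

\emph{Step 2: decomposition.} Put $g(x):=\nabla_uf(x,\eta_0(z))$ and $u_i:=\eta_w(Z_i)-\eta_0(Z_i)$, and let
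\[
\bar f(x,u):=f(x,\eta_0(z)+u)-f(x,\eta_0(z))-g(x)\cdot u .
\]
Then $\bar f(x,0)=0$, $|\bar f(x,u)|\lesssim|u|$ and $|\bar f(x,u)-\bar f(x,u')|\lesssim(|u|+|u'|)|u-u'|$. We write $R=R_{\rm out}+R_{\rm in}+R_2$, where
\begin{gather*}
R_{\rm out}:=\frac1n\sum_iw_i\sum_{S\not\ni i}Q_w(S)\,g(X_i)\cdot(H_S-\eta_0)(Z_i),\\
R_{\rm in}:=\frac1n\sum_iw_i\sum_{S\ni i}Q_w(S)\,g(X_i)\cdot(H_S-\eta_0)(Z_i),\qquad
R_2:=\frac1n\sum_iw_i\bar f(X_i,u_i).
\end{gather*}
Let $\Delta_j$ denote the change in a quantity when $X_j$ is replaced throughout by an independent copy $X_j'$. The Efron--Stein inequality \citep{ES81} states that $\mathrm{Var}(V)\le\frac12\sum_jE(\Delta_jV)^2$ for any square integrable function $V$ of the data.

\emph{Step 3: the term $R_{\rm out}$.} With the convention $h_\emptyset:=\bar\eta-\eta_0$,
\[
R_{\rm out}=\frac1n\sum_i\sum_{I\not\ni i}w_i\,Q_w(I\subseteq S,\ i\notin S)\,g(X_i)\cdot h_I(Z_i).
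\]
The term indexed by $(i,I)$ has mean zero in each $X_j$ with $j\in I$. It also has mean zero in $X_i$, because $E[g(X)\mid Z]=0$. Terms with different sets $I\cup\{i\}$ are thus orthogonal, and $|I|+1$ terms share each set. By Lemma~\ref{lem:design}, \eqref{eq:count} and \eqref{eq:bessel},
\[
ER_{\rm out}^2\lesssim\frac1{n^2}\sum_iw_i^2\Big\{\beta_n^2+\sum_{k\ge1}(k+1)\rho^k\binom skE|h_k|^2\Big\}\lesssim\frac{\beta_n^2+\rho}n,
\]
where we used $(k+1)\rho^k\le2\rho$.

\emph{Step 4: two bounds for $R_{\rm in}$.} Only bags that contain $j$ contribute to $\Delta_jR_{\rm in}$, so
\[
|\Delta_jR_{\rm in}|\lesssim\frac Ln\sum_{S\ni j}Q_w(S)\Big\{1+\sum_{i\in S\setminus\{j\}}|\Delta_jH_S(Z_i)|\Big\}.
\]
By Minkowski's inequality, $\|\Delta_jR_{\rm in}\|_2\lesssim L\rho(1+\gamma_n)/n$. Hence
\begin{equation}\label{eq:in1}
\sd(R_{\rm in})\lesssim n^{-1/2}L\rho(1+\gamma_n).
\end{equation}
Alternatively, the Hoeffding decomposition gives
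\[
\sum_{S\ni i}Q_w(S)(H_S-\eta_0)(Z_i)=\pi_i(h_\emptyset+h_{\{i\}})(Z_i)+\sum_{I\ne\emptyset,\ i\notin I}\pi_{I\cup\{i\}}(h_I+h_{I\cup\{i\}})(Z_i).
\]
The first term is a function of $X_i$ alone and is $O(\rho)$. Given $X_i$, the terms of the last sum are orthogonal. By Lemma~\ref{lem:design}, \eqref{eq:count} and \eqref{eq:bessel}, that sum has second moment $O(\rho^2\pi_i)=O(\rho^3)$. Hence
\begin{equation}\label{eq:in2}
\sd(R_{\rm in})\lesssim n^{-1/2}L\rho+\rho^{3/2}.
\end{equation}

\emph{Step 5: two bounds for $R_2$.} Put $\varepsilon:=\beta_n+(\rho L)^{1/2}$, so that $\varepsilon\lesssim1$. Let $u_i^\circ$ stand for either $u_i$ or $h_\emptyset(Z_i)+\xi_i^1$, and put $R_2^\circ:=n^{-1}\sum_iw_i\bar f(X_i,u_i^\circ)$. We always have $|u_i^\circ|\lesssim n$. By Lemma~\ref{lem:xi}, outside an event of probability $2n^{-10}$, we have $\max_i|u_i^\circ|\lesssim\varepsilon$ both before and after $X_j$ is replaced. Therefore
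\begin{equation}\label{eq:es}
\|\Delta_jR_2^\circ\|_2\lesssim\frac{L\varepsilon}n\Big\{1+\Big\|\sum_{i\ne j}|\Delta_ju_i^\circ|\Big\|_2\Big\}+n^{-4}.
\end{equation}

First take $u_i^\circ=u_i$. For a bag $S\ni j$, split the indices outside $S$ into groups of size at most $s$. The definition of $\gamma_n$ gives $\|\sum_{i\ne j}|\Delta_jH_S(Z_i)|\,\|_2\le\lceil n/s\rceil\gamma_n$. The inner norm in \eqref{eq:es} is thus at most $\pi_j\lceil n/s\rceil\gamma_n\lesssim L\gamma_n$. Since $\varepsilon\ge n^{-1/2}$, the term $n^{-4}$ is absorbed, and
\begin{equation}\label{eq:two1}
\sd(R_2)\lesssim n^{-1/2}L^2\varepsilon(1+\gamma_n).
\end{equation}

Next take $u_i^\circ=h_\emptyset(Z_i)+\xi_i^1$. For $i\ne j$, we have $\Delta_ju_i^\circ=\pi_j\{h_1(X_j';Z_i)-h_1(X_j;Z_i)\}$. Given $X_j$, the variables $|h_1(X_j;Z_i)|$, $i\ne j$, are IID. Separating the conditional mean of their sum from its fluctuation gives
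\[
\Big\|\sum_{i\ne j}|h_1(X_j;Z_i)|\Big\|_2\le\frac ns\bar\gamma_n+n^{1/2}\|h_1(X_1;Z_2)\|_2\lesssim\frac{\bar\gamma_n}p+p^{-1/2}.
\]
The inner norm in \eqref{eq:es} is therefore $O(L(1+\bar\gamma_n))$. Moreover, by Lemma~\ref{lem:xi},
\[
\|R_2-R_2^\circ\|_2\lesssim\varepsilon\max_i\|\xi_i-\xi_i^1\|_2+n^{-4}\lesssim\varepsilon\rho .
\]
Hence
\begin{equation}\label{eq:two2}
\sd(R_2)\lesssim n^{-1/2}L^2\varepsilon(1+\bar\gamma_n)+\varepsilon\rho .
\end{equation}

\emph{Step 6: conclusion.} We have $\varepsilon\lesssim L(\beta_n+p^{1/2})$ and $\rho=2Ln^{-1/2}\cdot n^{1/2}p$. Step~3 with \eqref{eq:in1} and \eqref{eq:two1} gives
\[
\sd(R)\lesssim n^{-1/2}(1+\gamma_n)(\beta_n+p^{1/2})L^3 .
\]
Step~3 with \eqref{eq:in2} and \eqref{eq:two2} gives the same bound with $\bar\gamma_n+n^{1/2}p$ in place of $\gamma_n$. Taking the smaller of the two and using \eqref{eq:mean} completes the proof.
\end{proof}

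\begin{proof}[\bfseries Proof of Proposition~\ref{prop:sharp}]
By symmetry $\bar\eta=0$, so $\beta_n=\delta_n=0$. Also $\psi_0=0$, $\phi_0(x)=y$ and $\nabla_uf(x,0)=0$. Replacing one training point changes the predictions in at most two cells. The number of $Z_2,\dots,Z_{2s}$ in these cells is conditionally binomial with mean at most $4$, so $\gamma_n=O(1)$. For $x'=(y',z')$,
\[
h_1(x';z)=\theta_s\,y'\,1\{z\text{ and }z'\text{ share a cell}\},\qquad \theta_s:=1-(1-1/s)^s\in[1-e^{-1},1],
\]
since $\theta_s$ is the mean of $1/(1+N)$ when $N$ is binomial with parameters $s-1$ and $1/s$.

Conditions (D1)--(D4) hold with $J+1$ in place of $J$, so \eqref{eq:chain} holds at that order. We compute $B_n$ from its construction. The only nonzero Taylor term in Step~1 has $\ell=2J+2$ and $F=1$. Since $|E|-1\ge|E|/2$, every diagram satisfies
\[
e(\Gamma)\ge\tfrac12\Big(|E_0|+\sum_lk_l\Big)\ge J+1 .
\]
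Equality holds exactly when $E_0$ is empty and the sets $E$ with $v_E>0$ form a perfect matching of $\{1,\dots,\ell\}$, each with $v_E=1$. There are $(2J+1)!!$ such diagrams. Each has $m_\Gamma=(\theta_s^2/s)^{J+1}$, and hence $C_\Gamma=\theta_s^{2J+2}$ by \eqref{eq:CG}. Therefore
\[
B_n(j)=(2J+1)!!\,\{\theta_s^2\,p\,(j+1)\}^{J+1}.
\]
For $J=0$, the claim follows from $B_n(0)=\theta_s^2p$.

For $J\ge1$, we have $\sum_{j=0}^J(-1)^j\binom{J+1}{j+1}(j+1)^{J+1}=(-1)^J(J+1)!$. The right side of \eqref{eq:theta} therefore gains the nonrandom term
\[
t_n:=(-1)^J(J+1)!\,(2J+1)!!\,\theta_s^{2J+2}\,n^{1/2}p^{J+1}.
\]
Both endpoints of $\mathcal I_J$ shift by $n^{-1/2}t_n$, and the coverage is $P\{|N(t_n,1)|\le z_{1-\alpha/2}\}+o(1)$. Since $\liminf_n|t_n|>0$, its upper limit is less than $1-\alpha$.
\end{proof}

\section{Proof of results in Section~\ref{sec:app}}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:holder}]
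Let $m:=s/k$, which is of order $\log^2n$. Fix $z$ and the cube $C$ that contains it. Let $v(\cdot)$ be the vector of monomials of the chosen degree, after $C$ is rescaled to the unit cube. The matrix
\[
m^{-1}\sum_{i\le s}A_i1\{Z_i\in C\}\,v(Z_i)v(Z_i)^\top
\]
has an expectation whose smallest eigenvalue is bounded below, because $g_0$ and the density of $Z$ are bounded below. We apply Bernstein's inequality to each entry and to the number of points in $C$. Outside an event of probability $O(\exp(-c'\log^2n))$, for some $c'>0$, the smallest eigenvalue of the matrix is bounded below and $C$ contains $O(m)$ training points. This event depends only on $(A_i,Z_i)_{i\le s}$.

Outside that event, the unclipped prediction of $\mu_0(z)$ is $\sum_i\omega_iY_i$. The weights depend only on $(A_i,Z_i)_{i\le s}$, are supported on the units in $C$ with $A_i=1$, are $O(1/m)$, and reproduce polynomials. The prediction is therefore bounded, and its conditional mean is $\mu_0(z)+O(k^{-\tau_\mu/d})$. By Hoeffding's inequality, it is clipped with conditional probability $O(\exp(-c''\log^2n))$ for some $c''>0$. All constants are uniform in $z$, so $\|\bar\mu-\mu_0\|_\infty\lesssim k^{-\tau_\mu/d}$. The same argument, using all units and conditioning on the $Z_i$ only, gives $\|\bar g-g_0\|_\infty\lesssim k^{-\tau_g/d}$.

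By \eqref{eq:dr}, $|\delta_n|\lesssim(n^b/\log^2n)^{-(\tau_\mu+\tau_g)/d}$, so the lower bound on $b$ gives (D2). The upper bound on $b$ gives (D3). Replacing a training point affects at most two cubes, so $\gamma_n\lesssim m\lesssim\log^2n$. Since $\beta_n$ and $p$ decay polynomially, (D4) holds. The last claim follows because $(J+1)/(2J+1)\to1/2$.
\end{proof}

\begin{proof}[\bfseries Proof of Proposition~\ref{prop:forest}]
By honesty, $\bar\mu=E\mu^\circ$ and $\bar g=Eg^\circ$. Hence $\beta_n\le e_n$, and \eqref{eq:dr} gives $|\delta_n|\lesssim e_n^2$, which is (D2). Condition (D3) holds because $p^2\le n^{-2/3}$.

We next bound $\bar\gamma_n$. We treat the coordinate for $\mu_0$; the other is the same with all units used. Write this coordinate of $H$ as $H^\circ+N$, where $H^\circ$ is $\mu^\circ$ averaged over the randomness of the tree. Then $N(z)$ is the corresponding average of $\sum_i\omega_i(z)\{Y_i-\mu_0(Z_i)\}$. Here $\omega_i(z)$ is the weight of unit $i$ in the leaf mean, which is zero unless $i$ is in the second half and $A_i=1$.

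For each $z$, $H^\circ(z)$ has variance at most $e_n^2$, so its first Hoeffding kernel has second moment at most $e_n^2/s$. Its contribution to $\bar\gamma_n$ is thus at most $s^{1/2}e_n$.

For $N$, the terms with $i\ne1$ have mean zero given $X_1$, by honesty, and $EN(z)=0$. The first kernel of $N$ is therefore bounded in absolute value by $2E[\omega_1(z)\mid X_1]$. Suppose unit $1$ is in the second half, which has size $m\ge\lfloor s/2\rfloor$. Condition on $X_1$ and on the partition, and let $t$ be the probability of the leaf that contains $Z_1$. The number $V$ of other second-half units in this leaf with $A=1$ is binomial with parameters $m-1$ and $t'\ge ct$. If $t=0$, then $\omega_1$ integrates to zero. Otherwise, the conditional mean of $\int\omega_1(z)\dd P_0(x)$ is at most
\[
t\,E\frac1{1+V}\le\frac t{mt'}\le\frac1{cm}.
\]
So $N$ contributes $O(1)$, and $\bar\gamma_n\lesssim1+s^{1/2}e_n\lesssim n^{1/12}$.

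Finally, $n^{1/2}p\le n^{1/6-\epsilon}$ and $\beta_n+p^{1/2}\lesssim n^{-1/6}$. Hence $(1+\lambda_n)(\beta_n+p^{1/2})\lesssim n^{-1/12}+n^{-\epsilon}$, which gives (D4).
\end{proof}

\end{document}
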